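\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbH}{{\mathbb H}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\bfn}{{\mathbf n}}
\newcommand{\bs}{\backslash}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\lipvol}[1]{\norm{#1}_{\mathrm{Lip}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
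\newtheorem{strategy}[theorem]{Strategy}
\numberwithin{equation}{section}

\title[Rationality of simplicial volume]{Rationality of the simplicial volume of Hilbert modular varieties and of products of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C23; Secondary 53C35, 55N10}

\begin{document}

\begin{abstract}
L\"oh and Sauer obtained the exact simplicial volume of Hilbert modular surfaces from Bucher-Karlsson's computation for products of two surfaces. We give an exact formula in every dimension. If $M$ is a Hilbert modular variety or a closed manifold covered by $(\bbH^2)^d$, then $\norm M=r_d\abs{\chi(M)}$, where $r_d$ is the optimal value of an explicit finite linear program with rational coefficients. In particular, these simplicial volumes are rational and can be computed by an algorithm. The formula comes from a simplicial set of planar trees with ranked edges, finite in each degree, whose powers reproduce the $\ell^1$-semi-norm on the homology of products of surfaces. It follows that this semi-norm is rational polyhedral in all degrees. We also show that $\log r_d=d\log d+O(d)$.
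\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Simplicial volume}
All homology in this paper has real coefficients. For a class $z$ in the homology of a space or of a simplicial set, put
\[\norm z_1=\inf\bigl\{\abs c_1;\ c\text{ is a cycle representing }z\bigr\},\]
where $\abs c_1$ is the sum of the absolute values of the coefficients of $c$. Gromov's simplicial volume $\norm M$ of a closed oriented manifold is this semi-norm of the fundamental class~\cite{gromov}. For an open manifold one takes the infimum over locally finite fundamental cycles. If only cycles with uniformly Lipschitz simplices are admitted, one obtains the Lipschitz simplicial volume $\lipvol M$ of a Riemannian manifold. Non-orientable manifolds are treated by passing to the orientation cover and dividing by~$2$.

We use two comparison results.
\begin{itemize}
\item[(P1)] Among complete non-positively curved manifolds of finite volume, the ratio $\lipvol M/\vol(M)$ depends only on the Riemannian universal covering. For closed manifolds $\lipvol M=\norm M$~\cite{gromov,LS2}.
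\item[(P2)] Hilbert modular varieties satisfy $\norm M=\lipvol M$~\cite{LS1}.
\end{itemize}

\subsection{Exact values}
The simplicial volume of a closed locally symmetric space of non-compact type is positive~\cite{lafont}. To our knowledge, its value has been determined only for real hyperbolic manifolds, by Gromov and Thurston~\cite{gromov,thurston}, and for manifolds covered by $\bbH^2\times\bbH^2$, where Bucher-Karlsson proved $\norm M=6\chi(M)$~\cite{bucher}. L\"oh and Sauer carried the latter result over to Hilbert modular surfaces by means of (P1) and (P2). For Hilbert modular varieties of higher dimension they obtained positivity~\cite{LS1}.

For $(\bbH^2)^d$ with $d\ge3$, the constant in (P1) is given by a minimization problem in the continuous cohomology of $\PSL(2,\bbR)^d$~\cite{bucherprop}. This problem is infinite-dimensional, because cochains may depend on cross ratios. An earlier approach to products of two surfaces, by Bowen, De~Loera, Develin and Santos~\cite{bdds}, involves a sequence of linear programs attached to products of larger and larger polygons. Neither description shows that the constant is rational. There is no general reason for it to be: every non-negative rational number is a simplicial volume~\cite{HL1}, but so are certain transcendental numbers~\cite{HL2}.

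We reduce the problem to a single finite linear program for each $d$. In spirit this is a higher-dimensional relative of Calegari's rationality theorem for stable commutator length~\cite{calegari}, although the method is different.

\subsection{Ranked trees}

\begin{definition}
Let $S$ be a finite, non-empty, cyclically ordered set. If $\abs S\ge3$, a \emph{planar tree} on $S$ is a tree with leaf set $S$, all of whose other vertices are trivalent, and which can be drawn in a disc with the leaves on the boundary in their cyclic order. It has $\abs S-3$ \emph{inner edges}, that is, edges not containing a leaf. A \emph{ranked tree} is a planar tree with a linear order on its inner edges. If $\abs S\le2$, we agree that there is exactly one ranked tree on $S$, and that it has no inner edges.

The \emph{restriction} of a ranked tree to a non-empty subset $S'\subset S$ is obtained by taking the subtree spanned by $S'$ and suppressing the bivalent vertices. The inner edges of the restriction are edge-disjoint paths of inner edges of the original tree. We order these paths by comparing their highest edges.
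\end{definition}

Restricting in two steps gives the same result as restricting at once. Hence we obtain a simplicial set $\calT$ as follows. A $k$-simplex is an isomorphism class of surjections $\{0,\dots,k\}\to S$, together with a cyclic order and a ranked tree on $S$. A simplicial operator acts by precomposition, followed by restriction to the image. In each degree $\calT$ has finitely many simplices.

There are two $2$-simplices with $\abs S=3$. We call them $T^+$ and $T^-$, according to whether $(0,1,2)$ is positively or negatively ordered. They have the same faces, so
\[\theta=\tfrac12(T^+-T^-)\]
is a cycle. For $I\subset\{1,\dots,d\}$, let $\theta_I$ be the cycle of degree $2\abs I$ in the product simplicial set $\calT^d$ which is the shuffle product of $\theta$ in the factors $i\in I$ and of the vertex of $\calT$ in the other factors. For the full set $I$ we write $\theta^{\times d}$.

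\subsection{A finite model for products of surfaces}

\begin{setup}\label{setup}
Let $G=\PSL(2,\bbR)$ and $X=(\bbH^2)^d$. For $i=1,\dots,d$ let $\Sigma_i=\Gamma_i\bs\bbH^2$ be a closed oriented hyperbolic surface of genus $g_i$, where $\Gamma_i\subset G$. Put $\Gamma=\Gamma_1\times\dots\times\Gamma_d$ and $P=\Gamma\bs X$. For $I\subset\{1,\dots,d\}$, let $[\Sigma_I]\in H_{2\abs I}(P)$ be the cross product of the classes $[\Sigma_i]$ for $i\in I$ and of point classes, and let $w_I=\prod_{i\in I}(4g_i-4)$.
\end{setup}

The K\"unneth summands of $H_*(P)$ that involve some $H_1(\Sigma_i)$ are spanned by images of fundamental classes of manifolds with a circle factor. The semi-norm vanishes on them. It is therefore determined by the following theorem, whose proof occupies Sections~\ref{sec:lower}--\ref{sec:upper}.

\begin{theorem}\label{thm:model}
In Setup~\ref{setup}, let $0\le m\le d$, and let $a_I\in\bbR$ for $\abs I=m$. Then
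\[\Bigl\lVert\sum_Ia_I[\Sigma_I]\Bigr\rVert_1=\Bigl\lVert\sum_Ia_Iw_I[\theta_I]\Bigr\rVert_1,\]
where the left hand side is taken in $H_{2m}(P)$ and the right hand side in $H_{2m}(\calT^d)$.
\end{theorem}

\begin{strategy}\hfill
\begin{itemize}
\item Choose a random translate of the Farey tessellation and label its edges by independent random numbers. Every finite set of boundary points then spans a random ranked tree. This gives the inequality ``$\ge$''.
\item Conversely, realize a ranked tree by points on the circle so that the inner edges have very large lengths, of different orders of magnitude prescribed by the ranking. Forgetting a point adds lengths, and such a sum is dominated by its highest term.
\item Average an optimal cocycle over these realizations and pass to an iterated ultralimit. The result is a cocycle on $\calT^d$, which gives ``$\le$''.
\end{itemize}
\end{strategy}

Several of the tools are classical. Chains that are measures, and averaging over $\Gamma\bs G^d$, go back to Thurston~\cite{thurston}. Our coordinates on configurations are a version of the usual corner coordinates on the moduli space of points on a line (see~\cite{brown}). Iterated ultralimits are a standard substitute for Ramsey's theorem. For earlier uses of trees in computations of bounded cohomology in higher degrees, see~\cite{buchermonod}.

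\subsection{Rationality}
Define
\begin{equation}\label{eq:LP}
r_d=2^d\cdot\min\bigl\{\abs{\theta^{\times d}+\partial b}_1;\ b\in C_{2d+1}(\calT^d)\bigr\}.
\end{equation}
This is a linear program in finitely many variables with rational coefficients.

\begin{theorem}\label{thm:rational}
For every $d\ge1$, the number $r_d$ is rational and can be computed by an algorithm. Every complete Riemannian manifold $M$ of finite volume with universal covering $(\bbH^2)^d$ satisfies
\[\lipvol M=\frac{r_d}{(2\pi)^d}\vol(M).\]
If $M$ is closed, then $\norm M=r_d\abs{\chi(M)}\in\bbQ$.
\end{theorem}

The known results for $d\le2$ say that $r_1=2$ and $r_2=6$. In the other degrees we obtain an analogue of the polyhedrality of the Thurston norm.

\begin{corollary}\label{cor:polyhedral}
On each homology group of a product of closed oriented hyperbolic surfaces, the $\ell^1$-semi-norm is the maximum of finitely many rational linear forms.
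\end{corollary}

\subsection{Hilbert modular varieties}
Let $F$ be a totally real number field of degree~$d$, with ring of integers $\calo_F$ and Dedekind zeta function $\zeta_F$. A \emph{Hilbert modular variety} is the quotient of $(\bbH^2)^d$ by a torsion-free subgroup $\Lambda$ of finite index in $\SL(2,\calo_F)$.

\begin{corollary}\label{cor:hilbert}
The simplicial volume of a Hilbert modular variety $M=\Lambda\bs(\bbH^2)^d$ is the rational number
\[\norm M=r_d\abs{\chi(M)}=r_d\cdot[\SL(2,\calo_F):\Lambda]\cdot\abs{\zeta_F(-1)}.\]
\end{corollary}

The program~\eqref{eq:LP} grows very quickly with $d$. We have not solved it numerically for any $d\ge3$, and we do not obtain a closed expression for $r_d$. We can, however, determine the order of growth. Gromov's product inequalities only give $2^d\le r_d\le(2d)!$.

\begin{theorem}\label{thm:growth}
For all $d\ge1$,
\[\frac{(2d)!}{\sqrt{2d+1}}\Bigl(\frac{3\sqrt3}{4(2d+1)}\Bigr)^d\le r_d\le\pi^d\sqrt{(2d)!}\,.\]
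In particular, $0.35\le r_d^{1/d}/d\le2.32$ for all large $d$.
\end{theorem}

The lower bound comes from an explicit cocycle on $\calT^d$; it is related in spirit to the calibrations of~\cite{bcg,merlin}. The upper bound is an instance of Gromov's smoothing technique~\cite{gromov}.

\section{Proof of the lower bound in Theorem~\ref{thm:model}}\label{sec:lower}

For a set $S$, let $E(S)$ be the simplicial set whose $k$-simplices are the $(k+1)$-tuples in $S$. Put $B\Gamma=\Gamma\bs E(\Gamma)$, so that $B\Gamma=B\Gamma_1\times\dots\times B\Gamma_d$. Since $P$ is aspherical, $H_*(P)$ and $H_*(B\Gamma)$ are isometrically isomorphic (see~\cite{frigerio}), and we identify them.

We also need the simplicial set of \emph{configurations}
\[\calK=G\bs E(\partial\bbH^2).\]
The group $G$ is transitive on points, on ordered pairs of distinct points, and on positively ordered triples. Hence the simplices of $\calK$ with at most three distinct points can be identified with the simplices of $\calT$ with $\abs S\le3$. We call all these simplices \emph{small}. The cycles $\theta$ and $\theta_I$ involve only small simplices, so they also make sense in $\calK$ and $\calK^d$.

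On both $\calT$ and $\calK$ we have the orientation cocycle $\ori$. It takes the value $\pm1$ on $T^\pm$ and the value $0$ on the other $2$-simplices.

\begin{lemma}\label{lem:H2}
In $\calT$ and in $\calK$, every $2$-cycle $z$ is homologous to $\ori(z)\cdot\theta$.
\end{lemma}

\begin{proof}
We may compute in the normalized chain complex. There is one non-degenerate edge $e$. The non-degenerate $2$-simplices are $T^+$, $T^-$ and $V=(a,b,a)$, with $\partial T^\pm=e$ and $\partial V=2e$. So the $2$-cycles are spanned by $\theta$ and $T^++T^--V$. The latter is the boundary of $(a,b,a,c)$ for distinct $a,b,c$. Finally, $\ori(\theta)=1$.
\end{proof}

Fix $\xi\in\partial\bbH^2$. The orbit map $\gamma\mapsto\gamma\xi$ induces simplicial maps $\iota_i\colon B\Gamma_i\to\calK$. The cocycle $\pi\cdot\ori$ is the signed area of ideal triangles, so its pull-back under $\iota_i$ represents the area class of $\Sigma_i$. Thus
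\begin{equation}\label{eq:area}
\langle\iota_i^*\ori,[\Sigma_i]\rangle=4g_i-4.
\end{equation}
Let $\iota=\iota_1\times\dots\times\iota_d$. By Lemma~\ref{lem:H2} and naturality of the shuffle product,
\begin{equation}\label{eq:iota}
\iota_*[\Sigma_I]=w_I[\theta_I]\in H_*(\calK^d).
\end{equation}

\begin{proof}[Proof of ``$\ge$'' in Theorem~\ref{thm:model}]
We construct a chain map from $B\Gamma$ to $\calT^d$ of norm at most~$1$.

\medskip\noindent\emph{Random ranked trees.}
The Farey tessellation of $\bbH^2$ by ideal triangles is invariant under the lattice $\PSL(2,\bbZ)$. Choose a translate of it according to the invariant probability measure on $G/\PSL(2,\bbZ)$. Its dual graph is a planar trivalent tree. Label the edges of this tree by independent random variables, uniformly distributed in $[0,1]$. The law of the labelled tessellation is $G$-invariant.

Let $S\subset\partial\bbH^2$ be finite. Almost surely no point of $S$ is a vertex of the tessellation, and all labels are different. The points of $S$ then determine distinct ends of the dual tree. If $\abs S\ge3$, take the subtree spanned by these ends, suppress its bivalent vertices, and regard the ends as leaves. This is a planar tree on $S$. Each of its inner edges is a finite path in the dual tree, and we rank these paths by their largest labels. For a fixed labelled tessellation, the ranked tree of a subset $S'\subset S$ is the restriction of the ranked tree of $S$.

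\medskip\noindent\emph{The chain map.}
For a simplex $[\gamma_0,\dots,\gamma_k]$ of $B\Gamma_i$, the tuple $(\gamma_0\xi,\dots,\gamma_k\xi)$ now defines a random $k$-simplex of $\calT$. Let $\Phi_i[\gamma_0,\dots,\gamma_k]\in C_k(\calT)$ be its law, viewed as a convex combination of simplices. This is well defined by $G$-invariance. The maps $\Phi_i$ commute with all face and degeneracy operators, and $\Phi_i^*\ori=\iota_i^*\ori$. By~\eqref{eq:area} and Lemma~\ref{lem:H2}, the map $\Phi_i$ sends $[\Sigma_i]$ to $(4g_i-4)[\theta]$.

Let $\Phi\colon C_*(B\Gamma)\to C_*(\calT^d)$ be the degreewise tensor product of the $\Phi_i$. It is a chain map that sends simplices to convex combinations of simplices, so its norm is at most~$1$. The shuffle product is built from degeneracy operators, and therefore $\Phi_*[\Sigma_I]=w_I[\theta_I]$. The inequality follows.
\end{proof}

\section{Degenerating configurations on the circle}\label{sec:config}

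For a cyclically ordered set $S$, let $\Conf(S)$ be the space of order-preserving injections $S\to\partial\bbH^2=\bbR\cup\{\infty\}$ modulo $G$. The set $\calK_k$ of $k$-simplices of $\calK$ is a finite disjoint union of such spaces, one for each isomorphism class of surjections from $\{0,\dots,k\}$ onto a cyclically ordered set. We give it the corresponding Borel structure.

\subsection{Coordinates attached to a tree}\label{subsec:coordinates}
Let $\abs S\ge3$, let $\tau$ be a planar tree on $S$, and choose a leaf $s$ as the root. Represent a configuration by points $(x_a)_{a\in S}$ with $x_s=\infty$. The other points then form an increasing sequence of real numbers, unique up to an increasing affine map.

Each trivalent vertex $v$ has a left and a right branch leading away from the root. Let $a(v)$ be the last leaf of the left branch and $b(v)$ the first leaf of the right branch. The map $v\mapsto(a(v),b(v))$ is a bijection onto the pairs of consecutive elements of $S\setminus\{s\}$. Put
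\[h_v=x_{b(v)}-x_{a(v)}>0.\]
For an inner edge $e$ leading from $v$ to $v'$, away from the root, put
\[\ell_e=\log(h_v/h_{v'}).\]
The $\ell_e$ determine the gaps $h_v$ up to a common factor, and they can be prescribed freely. So they identify $\Conf(S)$ with $\bbR^{\abs S-3}$.

We call a smooth function of the $\ell_e$ \emph{negligible} if it tends to $0$, together with its first derivatives, as $\min_e\ell_e\to\infty$.

\begin{lemma}\label{lem:sum}
Let $S'\subset S$ with $\abs{S'}\ge4$. Let $\ell'$ be the coordinates on $\Conf(S')$ attached to the restriction $\tau'$ of $\tau$ and to any root $s'\in S'$. Under the forgetful map $\Conf(S)\to\Conf(S')$ we have, for every inner edge $e'$ of $\tau'$,
\[\ell'_{e'}=\sum_{e\subset e'}\ell_e+\text{negligible}.\]
\end{lemma}

\begin{proof}
Give each inner edge $e$ of $\tau$ the length $\ell_e$, and give the other edges length~$0$. Let $\rho(\cdot,\cdot)$ denote the length of the path between two vertices. After rescaling the configuration, $h_v=e^{-\rho(s,v)}$ for all $v$.

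Let $a,b\ne s$ be distinct leaves, and let $v$ be the median of $a,b,s$. Then $\abs{x_a-x_b}$ is the sum of $h_v$ and of certain gaps $h_w$ at vertices $w$ beyond $v$. Thus $\abs{x_a-x_b}=h_v(1+Q)$, where $Q$ is a sum of non-constant monomials in the numbers $e^{-\ell_e}$. The function $\log(1+Q)$ is negligible.

Put $\langle a,b\rangle=\abs{x_a-x_b}$ for $a,b\neq s$, and $\langle a,s\rangle=\langle s,a\rangle=1$. For all distinct $a,b\in S$ we obtain
\begin{equation}\label{eq:bracket}
\log\langle a,b\rangle=\tfrac12\bigl(\rho(a,b)-\rho(a,s)-\rho(b,s)\bigr)+\text{negligible}.
\end{equation}
Now move $x_{s'}$ to $\infty$ by an element of $G$. Up to a factor independent of $a$ and $b$, the new distance between the points labelled $a,b\ne s'$ is
\[\frac{\langle a,b\rangle}{\langle a,s'\rangle\langle b,s'\rangle}.\]
By~\eqref{eq:bracket}, the logarithm of this quotient equals
\[\tfrac12\bigl(\rho(a,b)-\rho(a,s')-\rho(b,s')\bigr)+\rho(s,s')+\text{negligible}.\]
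The first term is $-\rho(s',v)$, where now $v$ is the median of $a,b,s'$. Hence the gaps $h'_v$ attached to $(\tau',s')$ satisfy
\[\log h'_v=-\rho(s',v)+C+\text{negligible},\]
with $C$ independent of $v$. Subtracting these equations for the two ends of $e'$ proves the lemma.
\end{proof}

\subsection{Measures attached to a ranked tree}\label{subsec:measures}
Choose a root for each simplex of $\calT$ with $\abs S\ge3$. Let $\tau$ be a $k$-simplex of $\calT$ with $p$ inner edges, and number these edges $1,\dots,p$ in increasing rank. For $\bfn=(n_1,\dots,n_p)\in\bbN^p$, let $\mu_{\tau,\bfn}$ be the uniform probability measure on the box
\[Q_\bfn=\prod_{j=1}^p[n_j,2n_j]\subset\bbR^p\cong\Conf(S)\subset\calK_k.\]
If $p=0$, then $\tau$ is small, and $\mu_{\tau,\bfn}$ is the Dirac measure at the corresponding point of $\calK_k$.

Consider a face $\partial_i\tau$. Each of its inner edges is a path in $\tau$ and has a highest edge. Let $J\subset\{1,\dots,p\}$ be the set of these highest edges, and let $\partial_i\bfn$ be the subsequence $(n_j)_{j\in J}$. By the definition of restriction, the increasing enumeration of $J$ corresponds to the ranking of $\partial_i\tau$.

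We say that $\bfn$ is \emph{$R$-lacunary} if $n_1\ge R$ and $n_{j+1}\ge Rn_j$ for all $j$. Norms of measures are total variation norms.

\begin{lemma}\label{lem:faces}
For all $\tau$, $i$ and $\varepsilon>0$ there is an $R$ such that every $R$-lacunary $\bfn$ satisfies
\[\norm{(\partial_i)_*\mu_{\tau,\bfn}-\mu_{\partial_i\tau,\partial_i\bfn}}\le\varepsilon.\]
\end{lemma}

\begin{proof}
If $\partial_i\tau$ is small, the two measures are equal. Otherwise, define $\Theta\colon Q_\bfn\to\bbR^p$ as follows. For $j\in J$, replace the coordinate $\ell_j$ by the coordinate $\ell'_{e'}$ of the face, where $e'$ is the path with highest edge $j$. Leave the other coordinates unchanged. Then $\partial_i$ is $\Theta$ followed by the projection to $\bbR^J$. This projection takes $\mu_{\tau,\bfn}$ to $\mu_{\partial_i\tau,\partial_i\bfn}$. So it suffices to show that $\norm{\Theta_*\mu_{\tau,\bfn}-\mu_{\tau,\bfn}}\to0$ as $R\to\infty$.

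Lemma~\ref{lem:sum}, which includes the case $S'=S$ with a change of root, gives
\[\Theta(\ell)=(1+N)\ell+r(\ell).\]
Here $N$ is a fixed strictly lower triangular matrix with entries $0$ and $1$, and $r$ is negligible. For large $R$, the map $\Theta$ is therefore injective on the convex set $Q_\bfn$, and its Jacobian tends to $1$ uniformly as $R\to\infty$. Moreover, $\Theta$ moves the $j$-th coordinate by at most
\[2\sum_{l<j}n_l+1\le(2p+1)\,n_j/R.\]
Hence it maps all but a fraction $O(1/R)$ of $Q_\bfn$ into $Q_\bfn$. The push-forward thus has density $(1+o(1))/\vol(Q_\bfn)$ on a subset of $Q_\bfn$ that carries mass $1-o(1)$. This proves the claim.
\end{proof}

\subsection{Iterated limits}\label{subsec:limits}
Fix a non-principal ultrafilter $\omega$ on $\bbN$. For a bounded function $f$ on $\bbN^p$ put
\[\Lim f=\lim_{n_1\to\omega}\cdots\lim_{n_p\to\omega}f(n_1,\dots,n_p),\]
where the limit in $n_p$ is taken first. For $p=0$ no limit is taken. The functional $\Lim$ is linear and has the following two properties.
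\begin{itemize}
\item[(L1)] If $f$ depends only on a subsequence of its variables, then $\Lim f$ equals the iterated limit over that subsequence.
\item[(L2)] If, for some $R$, we have $\abs{f(\bfn)}\le\varepsilon$ for all $R$-lacunary $\bfn$, then $\abs{\Lim f}\le\varepsilon$.
\end{itemize}

\section{Proof of the upper bound in Theorem~\ref{thm:model}}\label{sec:upper}

\begin{proof}[Proof of ``$\le$'' in Theorem~\ref{thm:model}]
Put $k=2m$ and $z=\sum_Ia_I[\Sigma_I]$. The case $m=0$ is trivial, so assume $m\ge1$. By the Hahn--Banach theorem there is a $\Gamma$-invariant cocycle $c_0\colon\Gamma^{k+1}\to\bbR$ with
\[\abs{c_0}_\infty\le1\quad\text{and}\quad\langle c_0,z\rangle=\norm z_1.\]
We move this cocycle to $X$, then to measures on $\calK^d$, and finally to $\calT^d$. At each step we keep the bound $1$ and the value on $z$.

\medskip\noindent\emph{An invariant cocycle on $X$.}
Being bounded, $c_0$ vanishes on all classes of semi-norm zero. By the K\"unneth formula, its class in $H^k(P)$ is therefore a linear combination of products of area classes. So it is represented by a $G^d$-invariant form on $X$. Integration of this form over geodesic simplices gives a continuous $G^d$-invariant cocycle $c_1\colon X^{k+1}\to\bbR$. Fix $o\in X$. The restriction of $c_1$ to the orbit $\Gamma o$ is cohomologous to $c_0$.

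Choose a $\Gamma$-equivariant Borel map $q\colon X\to\Gamma$ such that $x$ and $q(x)o$ are at bounded distance. Then
\[q^*c_0-c_1=\delta b\]
for a $\Gamma$-invariant, locally bounded Borel cochain $b$. Indeed, one adds the pull-back of a primitive of $c_0-c_1|_{\Gamma o}$ and the prism cochain that compares $x$ with $q(x)o$. Average over the invariant probability measure on the compact space $\Gamma\bs G^d$:
\[c(x_0,\dots,x_k)=\int_{\Gamma\bs G^d}c_0\bigl(q(gx_0),\dots,q(gx_k)\bigr)\,dg.\]
This is a $G^d$-invariant Borel cocycle with $\abs c_\infty\le1$. The difference $c-c_1$ is the coboundary of the average of $b$. Hence $c|_{\Gamma o}$ is cohomologous to $c_0$.

\medskip\noindent\emph{A cocycle on measures.}
For $x\in\bbH^2$, let $\lambda_x$ be the normalized area measure on the unit disc about $x$. For $\eta\in\partial\bbH^2$, let $\sigma_\eta$ be the geodesic ray from a fixed base point to $\eta$, and put
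\[\beta_{n,\eta}=\frac1n\int_0^n\lambda_{\sigma_\eta(t)}\,dt.\]
For $\eta\in(\partial\bbH^2)^d$, let $\beta_{n,\eta}$ be the product of these measures, a probability measure on $X$. Two rays in $\bbH^2$ with the same end point approach each other after a shift of the parameter. Therefore
\begin{equation}\label{eq:equivariance}
\norm{g_*\beta_{n,\eta}-\beta_{n,g\eta}}\to0\qquad(n\to\infty)
\end{equation}
for every $g\in G^d$ and every $\eta$. The functions
\[c^{(n)}(\eta_0,\dots,\eta_k)=\int c\;d(\beta_{n,\eta_0}\otimes\dots\otimes\beta_{n,\eta_k})\]
are Borel cocycles on $(\partial\bbH^2)^d$, defined on all tuples and bounded by $1$. By~\eqref{eq:equivariance}, the values of $c^{(n)}$ on two tuples in the same $G^d$-orbit differ by a quantity that tends to $0$.

In each degree, choose a Borel map $\mathrm{rep}$ that assigns a representing tuple to every simplex of $\calK^d$. The coordinates of Section~\ref{subsec:coordinates} provide such a map. For a finite signed Borel measure $\mu$ on $\calK_k^d$ define
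\[\bar c(\mu)=\lim_{n\to\omega}\int c^{(n)}\circ\mathrm{rep}\;d\mu.\]
The functional $\bar c$ is linear, and $\abs{\bar c(\mu)}\le\norm\mu$. For $y\in\calK_{k+1}^d$, the tuples $\mathrm{rep}(\partial_iy)$ and $\partial_i\mathrm{rep}(y)$ lie in the same orbit. So dominated convergence and the cocycle identity for $c^{(n)}$ give
\begin{equation}\label{eq:cocycle}
\sum_{i=0}^{k+1}(-1)^i\,\bar c\bigl((\partial_i)_*\mu\bigr)=0
\end{equation}
for every finite signed Borel measure $\mu$ on $\calK_{k+1}^d$. In particular, on Dirac measures $\bar c$ is an ordinary cocycle of the simplicial set $\calK^d$.

\medskip\noindent\emph{The value on $z$.}
Write $\xi$ also for the point $(\xi,\dots,\xi)\in(\partial\bbH^2)^d$. Then
\[\iota^*\bar c(\gamma_0,\dots,\gamma_k)=\lim_{n\to\omega}c^{(n)}(\gamma_0\xi,\dots,\gamma_k\xi).\]
Consider the prism cochain
\[u(\gamma_0,\dots,\gamma_{k-1})=\lim_{n\to\omega}\sum_{j=0}^{k-1}(-1)^j\int c(\gamma_0o,\dots,\gamma_jo,x_j,\dots,x_{k-1})\prod_{l=j}^{k-1}d\beta_{n,\gamma_l\xi}(x_l).\]
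It is $\Gamma$-invariant by~\eqref{eq:equivariance}. The cocycle identity for $c$ gives $\delta u=\pm(\iota^*\bar c-c|_{\Gamma o})$. So $\iota^*\bar c$ is cohomologous to $c_0$, and~\eqref{eq:iota} yields
\begin{equation}\label{eq:value}
\bar c\Bigl(\sum_Ia_Iw_I\theta_I\Bigr)=\langle c_0,z\rangle=\norm z_1.
\end{equation}

\medskip\noindent\emph{A cocycle on ranked trees.}
Let $\tau=(\tau^1,\dots,\tau^d)$ be a simplex of $\calT^d$. Let $\bfn=(\bfn^1,\dots,\bfn^d)$ be a concatenation of sequences, where $\bfn^l$ has one entry for each inner edge of $\tau^l$. Put
\[\mu_{\tau,\bfn}=\mu_{\tau^1,\bfn^1}\otimes\dots\otimes\mu_{\tau^d,\bfn^d},\qquad\partial_i\bfn=(\partial_i\bfn^1,\dots,\partial_i\bfn^d).\]
For a $k$-simplex $\tau$ define
\[\hat c(\tau)=\Lim_\bfn\bar c(\mu_{\tau,\bfn}).\]
Clearly $\abs{\hat c}_\infty\le1$.

Now let $\tau$ be a $(k+1)$-simplex. If $\bfn$ is $R$-lacunary, then so is each $\bfn^l$. Apply Lemma~\ref{lem:faces} in each factor, and then (L2) and (L1). This gives
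\[\Lim_\bfn\bar c\bigl((\partial_i)_*\mu_{\tau,\bfn}\bigr)=\Lim_\bfn\bar c(\mu_{\partial_i\tau,\partial_i\bfn})=\hat c(\partial_i\tau).\]
By~\eqref{eq:cocycle}, the alternating sum of the left hand sides vanishes. Hence $\hat c$ is a cocycle on $\calT^d$.

If all components of $\tau$ are small, then $\mu_{\tau,\bfn}$ is a Dirac measure and $\hat c(\tau)=\bar c(\tau)$. The cycles $\theta_I$ consist of such simplices. From~\eqref{eq:value} we conclude that
\[\norm z_1=\hat c\Bigl(\sum_Ia_Iw_I\theta_I\Bigr)\le\Bigl\lVert\sum_Ia_Iw_I[\theta_I]\Bigr\rVert_1.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:rational} and of the corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
The simplices of $\calT^d$ in degrees $2d$ and $2d+1$ can be enumerated, the boundary matrix is integral, and $\theta^{\times d}$ is a rational chain. So~\eqref{eq:LP} is a feasible linear program with rational data, and it is bounded below. Its minimum is attained, is rational, and is found by the simplex algorithm.

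Theorem~\ref{thm:model} with $m=d$ gives
\[\norm P=\prod_{i=1}^d(4g_i-4)\cdot\norm{[\theta^{\times d}]}_1=r_d\abs{\chi(P)}=\frac{r_d}{(2\pi)^d}\vol(P).\]
By (P1), the formula for $\lipvol M$ follows for every $M$ of finite volume covered by $X$. If $M$ is closed, then $\vol(M)=(2\pi)^d\abs{\chi(M)}$ by the Chern--Gauss--Bonnet theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polyhedral}]
The cycles in $C_k(\calT^d)$ of norm at most $1$ form a rational polytope. Its image in $H_k(\calT^d)$ is the unit ball of $\norm\cdot_1$, which is therefore a rational polytope as well. By Theorem~\ref{thm:model} and the remark preceding it, the semi-norm on $H_k(P)$ is the pull-back of this norm under a rational linear map.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hilbert}]
By (P2) and Theorem~\ref{thm:rational} we have $\norm M=r_d\vol(M)/(2\pi)^d$. Harder's Gauss--Bonnet theorem and Siegel's volume formula give
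\[\vol(M)=(2\pi)^d\abs{\chi(M)},\qquad\chi(M)=[\SL(2,\calo_F):\Lambda]\cdot\zeta_F(-1);\]
see~\cite{harder}.
\end{proof}

\section{Proof of Theorem~\ref{thm:growth}}

\begin{proof}[Proof of the lower bound]
Let $\Delta^k$ be the standard simplex and let $\varepsilon>0$. The open triangle $\{t\in\Delta^2;\ \max_it_i<1/2\}$ has area $1/8$ with respect to $dt_1\wedge dt_2$. So there is a smooth $2$-form $\alpha$ with compact support in this triangle that is invariant under cyclic permutations and satisfies
\[\int_{\Delta^2}\alpha=1,\qquad\abs\alpha\le(8+\varepsilon)\abs{dt_1\wedge dt_2}.\]

\medskip\noindent\emph{A $2$-form on $\calT$.}
Let $\tau$ be a $k$-simplex of $\calT$, and let $v$ be a trivalent vertex of its tree. The three branches at $v$, in their cyclic order, divide $\{0,\dots,k\}$ into sets $A,B,C$. Write $t(A)=\sum_{j\in A}t_j$ and define
\[p_v\colon\Delta^k\to\Delta^2,\quad t\mapsto\bigl(t(A),t(B),t(C)\bigr),\qquad\Omega_\tau=\sum_vp_v^*\alpha.\]
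The forms $\Omega_\tau$ are closed. They are compatible with all simplicial operators: a vertex that disappears under restriction has a branch of mass $0$, and $\alpha$ vanishes near $\partial\Delta^2$. Also $\int\Omega_{T^\pm}=\pm1$.

At each point $t$, at most one summand of $\Omega_\tau$ is non-zero. Indeed, let $v\ne w$. The branch at $v$ towards $w$ and the branch at $w$ towards $v$ together contain all leaves, so one of them has mass at least $1/2$.

\medskip\noindent\emph{The cocycle and its norm.}
By Stokes' theorem,
\[c(\tau^1,\dots,\tau^d)=\int_{\Delta^{2d}}\Omega_{\tau^1}\wedge\dots\wedge\Omega_{\tau^d}\]
is a cocycle on $\calT^d$. The shuffles triangulate $(\Delta^2)^d$, so $c(\theta^{\times d})=1$.

Put $N=2d+1$. At any point of $\Delta^{2d}$, the integrand is at most $(8+\varepsilon)^d\abs{\det D}$ times $\abs{dt_1\wedge\dots\wedge dt_{2d}}$. Here $D$ is the $N\times N$ matrix with rows
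\[\mathbf 1,\ \mathbf 1_{A_1},\ \mathbf 1_{B_1},\ \dots,\ \mathbf 1_{A_d},\ \mathbf 1_{B_d},\]
and $A_l,B_l,C_l$ are the branches at the contributing vertex of $\tau^l$. The projections of $\mathbf 1_{A_l}$ and $\mathbf 1_{B_l}$ to $\mathbf 1^\perp$ span a parallelogram of area
\[\bigl(\abs{A_l}\abs{B_l}\abs{C_l}/N\bigr)^{1/2}\le N/(3\sqrt3).\]
Hadamard's inequality, applied to these blocks of rows, yields
\[\abs c_\infty\le\frac{\sqrt N}{(2d)!}\Bigl(\frac{(8+\varepsilon)N}{3\sqrt3}\Bigr)^d.\]
Since $r_d\ge2^d/\abs c_\infty$, the lower bound follows as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $n=2d$ and $s>1$. On the $i$-th factor $\bbH^2$, normalize the functions
\[x\mapsto\bigl(\cosh\operatorname{dist}(x,\gamma o_i)\bigr)^{-s},\qquad\gamma\in\Gamma_i,\]
so that their sum is $1$. Their products form a smooth equivariant partition of unity $(\varphi_\gamma)_{\gamma\in\Gamma}$ on $X$. A bounded $n$-cocycle $c$ of $\Gamma$ gives the form
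\[\Omega=\sum_{\gamma_0,\dots,\gamma_n}c(\gamma_0,\dots,\gamma_n)\,\varphi_{\gamma_0}\,d\varphi_{\gamma_1}\wedge\dots\wedge d\varphi_{\gamma_n}\]
on $P$. For a locally finite partition of unity, this is the usual formula for a de Rham representative of $[c]$. Interpolating linearly between the two partitions of unity shows that $\Omega$ represents $[c]$ as well.

Fix $x\in X$, and choose $\gamma_1,\dots,\gamma_n$ independently with law $(\varphi_\gamma(x))_\gamma$. Let $\mathcal I$ be the matrix of second moments of $d\log\varphi_\gamma(x)$ in an orthonormal frame adapted to the factors. By the Cauchy--Schwarz inequality and the expansion of the squared determinant,
\[\abs{\Omega(x)}\le\abs c_\infty\cdot\mathbb E\abs{d\log\varphi_{\gamma_1}\wedge\dots\wedge d\log\varphi_{\gamma_n}}\le\abs c_\infty\sqrt{n!\det\mathcal I}.\]
The components of $d\log\varphi_\gamma$ in the different factors are independent and have mean zero. Each is obtained by centring a random vector of length at most $s$. So $\mathcal I$ is block diagonal, with $2\times2$ blocks of trace at most $s^2$, and $\sqrt{\det\mathcal I}\le(s^2/2)^d$.

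Take $c$ with $\abs c_\infty\le1$ and $\langle c,[P]\rangle=\norm P$, and let $s\to1$. We obtain $\norm P\le2^{-d}\sqrt{(2d)!}\,\vol(P)$, that is, $r_d\le\pi^d\sqrt{(2d)!}$.

Finally, by Stirling's formula the $d$-th roots of the two bounds, divided by $d$, converge to $3\sqrt3/(2e^2)>0.35$ and to $2\pi/e<2.32$.
\end{proof}

\end{document}
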